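\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\K}{\mathsf K}
\newcommand{\V}{\mathsf V}
\newcommand{\Ir}{\mathsf L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{SLE and Virasoro representations: Kac modules and annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat showed that partition functions of SLE measures on bordered Riemann surfaces satisfy null vector equations. The Virasoro representation that they generate is therefore some quotient of a tensor power of the level two Kac module. We determine this quotient. For every $\kappa\in(0,4]$, every surface other than the disk and every homotopy class of $n$ disjoint paths, it is the whole $2n$-th tensor power. In particular, when the Kac module is reducible, these partition functions are never conformal blocks of the corresponding minimal model.

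We also prove a converse to the null vector equations, for all $\kappa\le4$. Suppose that the surface has negative Euler characteristic and that each boundary circle carries an even number of endpoints. Then these equations generate all linear differential equations shared by the SLE partition functions, when paths may be weighted by the moduli of their complement.
\end{abstract}

\tableofcontents

\section{Introduction}

A highest-weight representation of the Virasoro algebra is a quotient of a Verma module, and one identifies it by deciding which singular vectors vanish in it. For $\kappa\in(0,4]$, set
$$\tau=\frac4\kappa,\qquad c=13-6(\tau+\tau^{-1}),\qquad h=\frac{6-\kappa}{2\kappa}.$$
Let $v$ be the generator of the Verma module with central charge $c$ and weight $h$. The vector $\Delta_{2,1}v=(L_{-1}^2-\tau L_{-2})v$ is singular, and the quotient by the submodule it generates is the \emph{Kac module} $\K$. We say that $\kappa$ is \emph{special} if $\kappa=4p/q$ with $p,q$ coprime and $p\ge3$, that is, if $\kappa$ is rational and $8/\kappa\notin\Z$. These are exactly the values for which $\K$ is reducible. It then has a second singular vector $\chi v$, at level $(p-2)(q-1)$, and the quotient by that vector is a module of the $(p,q)$ minimal model.

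\paragraph{Null vectors.}
Let $\Sigma$ be a bordered Riemann surface with $2n$ marked boundary points, and let $\alpha$ be a homotopy class of $n$ disjoint simple paths pairing them. In \cite{Dub}, Dub\'edat constructs an SLE$_\kappa$ measure on this class. Its mass $Z_\alpha$, multiplied by a reference section $s$ of the determinant bundle, is a highest-weight vector for $2n$ commuting Virasoro actions. The main theorem of \cite{Dub} (Theorem 6, extended to $n>1$ in Section 5.5) states that, if $Z_\alpha$ is locally bounded, then it is smooth and
\begin{equation}\label{eq:null}
\Delta_{2,1}(Z_\alpha s)=0 .
\end{equation}
Hence $Z_\alpha s$ generates a quotient of $\K^{\otimes 2n}$. That theorem does not say which quotient, nor whether other equations hold. These two questions are the subject of this article.

\paragraph{Kac modules.}
For one path in the disk, the representation is irreducible. Our first result (Theorem \ref{Thm:Kac}) is that on every other surface the representation is as large as \eqref{eq:null} allows:
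$$\mc U({\rm Vir})^{\otimes 2n}\,(Z_\alpha s)\simeq\K^{\otimes 2n}\qquad\text{for all $\kappa\in(0,4]$, all $n\ge 1$ and all $\alpha$.}$$
No boundedness hypothesis is needed. The same holds for each nonzero finite linear combination of the $Z_\alpha$'s. It also holds for the sum over all classes, except possibly on an annulus with an odd number of points on each circle. The substance of the statement is at the special values of $\kappa$, which are dense. For instance, outside the disk, $Z_\alpha s$ at $\kappa=3$ never satisfies the third order equation of the Ising fermion.

The proof shows that a proper quotient would force $Z_\alpha s$ to be a minimal model block, and then excludes this in one of two ways. If the complement of the paths is not a union of disks, we pinch the surface along them and reduce to a computation on the annulus. Otherwise, Dehn twists produce infinitely many independent blocks, whereas the blocks form a finite-dimensional space.

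\paragraph{Annihilators.}
The second result (Theorem \ref{Thm:conv}) concerns arbitrary linear differential operators with smooth coefficients, and has content for every $\kappa$. As suggested in \cite[\S5.2]{Dub}, one may weight the paths by a function $F$ of the conformal type of their complement. This gives partition functions $Z_\alpha^F$. Assume that $\Sigma$ has negative Euler characteristic and that each boundary circle carries an even number of marked points. We prove that an operator annihilates all the $Z_\alpha^F s$ \emph{if and only if} it belongs to the left ideal generated by the $2n$ operators $\Delta_{2,1}$.

Section 2 studies minimal model blocks within Virasoro uniformization. Section 3 gives bounds and asymptotics for partition functions; one estimate is deferred to Appendix \ref{app}. The two theorems are proved in Sections 4 and 5.

\paragraph{Discussion.}
The measures are those of \cite{KS,Law,Dub}. Their finiteness is proved in \cite{Law,Dub} for $c\le0$, and in \cite{Law} for annuli. For planar domains, Aru and Bordereau \cite{AB} obtain it for $\kappa=4$, and for $\kappa\in(8/3,4]$ when the endpoints lie on one boundary component. We need a quantitative bound on all surfaces and prove it as an auxiliary step. The comparison with the universal cover used there comes from \cite{Law}.

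In simply-connected domains, Virasoro modules of SLE martingales were introduced by Bauer and Bernard \cite{BB}. Kyt\"ol\"a \cite{Kyt} studied their structure and found reducible examples. Flores and Kleban \cite{FK} discuss the relation of multiple SLE in the disk with minimal models. Kac modules are also the modules attached to loop models in logarithmic minimal models \cite{MRR}. We know of no earlier determination of the representation in non-trivial topology, nor of an earlier converse to \eqref{eq:null}.

The algebraic input is due to Feigin and Fuchs \cite{FF} and Wang \cite{Wang}. Lemmas \ref{Lem:Ward} and \ref{Lem:fin} adapt standard arguments on conformal blocks \cite{BFM,FBZ} to the smooth sections of \cite{Dub}. The count of simple arcs follows Birman and Series \cite{BS}.

Three cases are not treated here: several paths in the disk, the sum over all classes on an annulus with odd numbers of points, and Theorem \ref{Thm:conv} without its parity assumption.

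\section{Virasoro representations}

\subsection{Virasoro uniformization}

We recall the framework of \cite[\S\S2,4]{Dub}. Surfaces are compact and bordered, and connected unless stated otherwise. The double of $\Sigma$ is $\hat\Sigma$. Let $H=H_\Sigma$ be the Poisson excursion kernel, normalized by $H_\H(x,y)=(x-y)^{-2}$. It extends to the symmetric bidifferential on $\hat\Sigma$ that has a double pole on the diagonal and no periods along the cycles reversed by the reflection. In a local coordinate we write
$$H(x,y)=(x-y)^{-2}+b(x,y),\qquad S(x)=6\,b(x,x).$$

Let $\mc T$ be the Teichm\"uller space of $\Sigma$ with its marked boundary points. Let $\mc E$ be the space of sections $fs$, where $s=\det_\zeta(-\Delta)^{-c/2}$ and $f$ is a smooth function of a point of $\mc T$ and of finite jets of local coordinates at the marked points. For a marked point $X$ with coordinate $z$, let $\ell_j^X$ be the derivation along the Kodaira--Spencer class of $-z^{j+1}\partial_z$. By \cite[Theorem 4 and \S4.3]{Dub}, the operators
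\begin{equation}\label{eq:L}
L_j^X(fs)=\Big(\ell^X_jf+\frac c{12}S_{-j-2}\,f\Big)s
\end{equation}
define commuting Virasoro actions of central charge $c$ on $\mc E$. Here $S_i$ is the $i$-th Taylor coefficient of $S$ at $X$, with $S_i=0$ for $i<0$.

One can always mark an additional boundary point $P$, a \emph{spectator}, on which a given section $\phi$ does not depend. Then $L_j^P\phi=0$ for $j\ge-1$. Let $\V$ be the vacuum module, with basis $L_{-j_1}\cdots L_{-j_r}\ind$, $j_1\ge\dots\ge j_r\ge2$. Each $u\in\V$ thus defines a section $u^P\phi$.

The module $\V$ is a vertex algebra, and each marked point $X$ makes $\mc E$ a module over it \cite{FBZ}. We denote the fields by $\mc Y^X(u,z)$. The basic one is $T^X(z)=\sum_j z^{-j-2}L_j^X$. At a spectator,
\begin{equation}\label{eq:spect}
\mc Y^P(u,z)\phi=e^{zL^P_{-1}}u^P\phi .
\end{equation}

\subsection{Degenerate modules}

Let $\Ir(\eta)$ be the irreducible module of central charge $c$ and weight $\eta$. We use the following facts \cite{FF,IK,Wang}.

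\begin{itemize}
\item[(V1)] If $\kappa$ is not special, $\K$ is irreducible. If $\kappa=4p/q$ is special, $\K$ has a unique proper nonzero submodule. It is generated by a singular vector $\chi v$ and is isomorphic to $\Ir(h')$, where $h'=h+(p-2)(q-1)$. The quotient is $\Ir(h)$.
\item[(V2)] Let $\kappa$ be special and $2k=(p-1)(q-1)$. Then $\V$ has a singular vector of degree $2k$ of the form
$$N=L_{-2}^k\ind+(\text{basis monomials with fewer than $k$ factors}).$$
The field $\mc Y(N,z)$ vanishes on $\Ir(\eta)$ if and only if $\eta$ lies in the Kac table, that is,
$$4pq\,\eta+(q-p)^2=(rq-r'p)^2\quad\text{for some integers }0<r<p,\ 0<r'<q.$$
\end{itemize}
The weight $h$ lies in the table, with $(r,r')=(2,1)$. The weight $h'$ does not: $4pq\,h'+(q-p)^2=(2pq-2q-p)^2$, whereas $|rq-r'p|\le pq-p-q$ in the table. Also $q>p\ge3$ since $\kappa\le 4$, so that $c=1-6(q-p)^2/pq$ is not an integer.

\subsection{Ward identities}

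\begin{Lem}\label{Lem:Ward}
Let $\phi\in\mc E$ and $u\in\V$. If $\mc Y^X(u,z)\phi=0$ for one marked point $X$, possibly a spectator, then this holds for every marked point.
\end{Lem}

\begin{proof}
Fix the surface and its marked points. Let $w$ be a meromorphic function on $\hat\Sigma$ which is real on $\partial\Sigma$ and has a finite positive derivative along $\partial\Sigma$ at each marked point. By Riemann--Roch, its jets at these points can be prescribed to any finite order. At a boundary point $z$ close or equal to a marked point we use the coordinate $w-w(z)$, and we write $z$ for $w(z)$ in formulae.

Let $\psi=fs\in\mc E$. By Serre duality, the covector $df$ is a meromorphic quadratic differential $Q\,dw^2$ on $\hat\Sigma$, with poles only at marked points, such that $\ell_j^Xf=\Res_X(w-w(X))^{j+1}Q\,dw$. Adding a spectator does not change $Q$. Hence, by \eqref{eq:L}, for a spectator $z$,
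$$s^{-1}L_{-2}^z\psi=Q(z)+\frac c{12}S(z)f .$$
The right-hand side is meromorphic on $\hat\Sigma$, and its Laurent series at a marked point $X$ is $s^{-1}T^X(z-X)\psi$.

For distinct spectators, set
$$G_r(z_1,\dots,z_r)=s^{-1}L_{-2}^{z_1}\cdots L_{-2}^{z_r}\phi .$$
This function is symmetric, and the previous paragraph applies in each variable. The pole at $z_i=z_j$ has order at most $4$, since $L^{z}_lL^{z}_{-2}\phi=0$ for $l>2$. The poles at the marked points, and at the poles and critical points of $w$, have bounded order. So in each variable separately, $\tilde G=G_r\prod_{i<j}(z_i-z_j)^4$ belongs to a fixed finite-dimensional space $E$ of meromorphic functions on $\hat\Sigma$. Interpolating in one variable after another, at disjoint sets of nodes, we find $\tilde G\in E^{\otimes r}$.

For $u=L_{-j_1}\cdots L_{-j_r}\ind$, define
\begin{equation}\label{eq:res}
G_u(z)=\Res_{z_1=z}\cdots\Res_{z_r=z}\ \prod_i(z_i-z)^{1-j_i}\,G_r(z_1,\dots,z_r),
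\end{equation}
and extend linearly in $u$. This is a finite combination of derivatives of $\tilde G$ on the diagonal, so it is meromorphic on $\hat\Sigma$.

The expansion of $G_r$ at $X$, first in $z_r$ and last in $z_1$, is $s^{-1}T^X(z_1-X)\cdots T^X(z_r-X)\phi$. By associativity for modules over $\V$, the residues \eqref{eq:res} turn this series into $s^{-1}\mc Y^X(u,z-X)\phi$. The latter is therefore the Laurent series of $G_u$ at $X$, for every marked point $X$. If one of these series vanishes, then $G_u=0$ because $\hat\Sigma$ is connected, and they all vanish. The surface and the jets of $w$ were arbitrary.
\end{proof}

By \eqref{eq:spect}, the proof also gives $s^{-1}u^z\phi=G_u(z)$ at a spectator $z$.

\subsection{Minimal sections}

In the rest of this section $\kappa$ is special. We call $\phi\in\mc E$ \emph{minimal} if $N^P\phi=0$ for a spectator $P$. By Lemma \ref{Lem:Ward} and \eqref{eq:spect}, this does not depend on the boundary arc containing $P$. It is also equivalent to $\mc Y^X(N,z)\phi=0$ at any one marked point $X$. Since $N^P$ commutes with the $L_j^X$, the minimal sections form a submodule.

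Let $X_1,\dots,X_{2n}$ be the marked points. We call $\phi$ \emph{null} if at each of them $L_0\phi=h\phi$, $L_j\phi=0$ for $j>0$, and $\Delta_{2,1}\phi=0$. A null section defines a morphism $\K^{\otimes2n}\to\mc E$ sending $v^{\otimes 2n}$ to $\phi$.

\begin{Lem}\label{Lem:dich}
If $\phi$ is null and not minimal, this morphism is injective.
\end{Lem}

\begin{proof}
Let $\psi_0=\phi$ and $\psi_i=\chi^{X_i}\psi_{i-1}$. We show by induction that no $\psi_i$ is minimal. If $\psi_i=0$, then $\psi_{i-1}$ generates a quotient of $\Ir(h)$ at $X_i$. By (V2) it is minimal, contrary to the induction hypothesis. So $\psi_i\ne0$, and $\psi_i$ generates $\Ir(h')$ at $X_i$. If it were minimal, all its descendants would be minimal, and $\mc Y(N,z)$ would vanish on $\Ir(h')$. This contradicts (V2). In particular $\psi_{2n}\neq0$.

A nonzero submodule of $\K^{\otimes2n}$ is graded by the $2n$ operators $L_0$. A homogeneous vector of least total degree in it is singular in each factor. By (V1), it is a multiple of a tensor product of copies of $v$ and $\chi v$. The submodule thus contains $(\chi v)^{\otimes 2n}$, whose image is $\psi_{2n}$. So the kernel is zero.
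\end{proof}

\begin{Lem}\label{Lem:fin}
If $\Sigma$ is not a disk, the minimal null sections form a finite-dimensional space.
\end{Lem}

\begin{proof}
Null sections are sections of a line bundle on the connected manifold $\mc T$, of dimension $d$ say. A quadratic differential that vanishes on an arc is zero. So near any point of $\mc T$ we can choose spectators $P_1,\dots,P_d$, with local coordinates, such that the vector fields $\xi_i=\ell_{-2}^{P_i}$ form a frame of $\mc T$.

By (V2), the equation $N^{P_i}(fs)=0$ expresses $\xi_i^kf$ through derivatives of $f$ of order less than $k$. Each monomial of degree $d(k-1)+1$ in the $\xi_i$'s contains some $\xi_i$ at least $k$ times. Hence all derivatives of that order are linear combinations of lower ones. The $d(k-1)$-jet of $f$ then solves a linear ordinary differential equation along any path, and its value at one point determines $f$.
\end{proof}

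\subsection{The reference section}

\begin{Lem}\label{Lem:s}
If $\Sigma$ is not a disk, the section $s$ is not minimal.
\end{Lem}

\begin{proof}
Hadamard's variational formula reads $\ell_{-2}^zH(x,y)=H(x,z)H(z,y)$. It implies $\ell_{-2}^zb(x,x)=H(x,z)^2$. By \eqref{eq:L} and induction on $r$, the functions $G_r$ attached to $\phi=s$ are
$$G_r(z_1,\dots,z_r)=\sum_{\sigma\in\mathfrak S_r}(c/2)^{{\rm cycles}(\sigma)}\prod_{i}H(z_i,z_{\sigma(i)}),$$
where $H(z_i,z_i)$ stands for $b(z_i,z_i)$. Indeed, a new point either forms a new cycle or is inserted in an existing one.

By \eqref{eq:res}, $s^{-1}N^Ps=\Pi(b)$, where $\Pi$ is a universal polynomial in finitely many Taylor coefficients of $b$ at $(P,P)$. Add a constant $a$ to $b$. By (V2), $\Pi(b+a)$ is a polynomial in $a$ of degree at most $k$, and the coefficient of $a^k$ is
$$\sum_{\sigma\in\mathfrak S_k}(c/2)^{{\rm cycles}(\sigma)}=\frac c2\Big(\frac c2+1\Big)\cdots\Big(\frac c2+k-1\Big).$$
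This is nonzero because $c\notin\Z$.

On the annulus $A_t=\{0<\Im z<t\}/2\pi\Z$, separation of variables gives, for real $x$,
$$H(x,0)=\frac1{4\sin^2(x/2)}-\frac1{2t}-\sum_{j\ge1}j\,(\coth(jt)-1)\cos(jx).$$
Thus $s^{-1}N^Ps$ is a polynomial of degree $k$ in $1/t$, plus $O(e^{-2t})$. It is nonzero for large $t$. Fix such a $t$.

Any topological type other than the disk is obtained from $A_t$ by attaching bands to its boundary, away from $P$. Let the widths of the bands decrease to $0$. The probability that Brownian motion started near $P$ leaves $A_t$ through a band tends to $0$. So the difference between the Green function and that of $A_t$ tends to $0$, uniformly near $(P,P)$. By reflection, the Taylor coefficients of $b$ converge. Hence $\Pi(b)\neq0$ when the bands are thin enough.
\end{proof}

\section{SLE measures}

In this section $\kappa\in(0,4]$ is arbitrary.

\subsection{Partition functions}

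Let $\nu$ be the Brownian loop measure, and $\nu(A;B)$ the mass of loops meeting both $A$ and $B$. In a simply-connected domain $D$ with two marked boundary points, let $\mu_D$ be the law of chordal SLE$_\kappa$ multiplied by $H_D^h$. If $D'\subset D$ is simply-connected and agrees with $D$ near these points, the restriction formula \cite{LSW} is
\begin{equation}\label{eq:restr}
d\mu_{D'}(\gamma)=\ind_{\gamma\subset D'}\,e^{\frac c2\nu_D(\gamma;D\setminus D')}\,d\mu_D(\gamma).
\end{equation}

A \emph{link pattern} $\alpha=\{\alpha_1,\dots,\alpha_n\}$ is a set of homotopy classes of paths, with fixed endpoints, which pair the marked points and have disjoint simple representatives. It \emph{fills} if these representatives cut $\Sigma$ into disks.

The measure $\mu_\alpha$ of \cite[\S\S5.2, 5.5]{Dub} is carried by such representatives. Let $D_1,\dots,D_n$ be simply-connected neighborhoods of representatives, with disjoint closures. On paths $\gamma_i\subset D_i$,
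\begin{equation}\label{eq:tube}
d\mu_\alpha(\gamma)=e^{-\frac c2\nu_\Sigma(\cup\gamma_i;\,\Sigma\setminus\cup D_i)}\prod_i d\mu_{D_i}(\gamma_i).
\end{equation}
In terms of the measures on single paths,
\begin{equation}\label{eq:multi}
d\mu_\alpha(\gamma)=\ind_{\rm disjoint}\;e^{\frac c2\sum_{j\ge2}\nu_\Sigma(\gamma_j;\,\cup_{i<j}\gamma_i)}\prod_id\mu_{\alpha_i}(\gamma_i).
\end{equation}
The orientation of the paths is irrelevant \cite{Zhan}, and \eqref{eq:restr} extends to subsurfaces. The partition function $Z_\alpha$ is the mass of $\mu_\alpha$. By \cite[Theorem 6 and \S5.5]{Dub}, if it is locally bounded, then $Z_\alpha s$ is smooth and null. For a bounded function $a$ on link patterns we set
$$Z_a=\sum_\alpha a_\alpha Z_\alpha .$$

\subsection{Bounds}

Let $\theta$ be the mass of non-contractible loops in $\Sigma$. It is finite and locally bounded on $\mc T$ \cite[\S5.3]{Dub}. For a class $\beta$ of paths between two marked points, let $H_\beta$ be the mass of Brownian excursions in that class. Equivalently, $H_\beta$ is the excursion kernel of the universal cover $\H$ between the ends of a lift of $\beta$. Write $c^-=\max(-c,0)$.

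\begin{Prop}\label{Prop:bound}
We have
\begin{equation}\label{eq:bound}
Z_\alpha\le e^{nc^-\theta/2}\prod_iH_{\alpha_i}^h .
\end{equation}
The series $\sum_\alpha Z_\alpha$ converges locally uniformly, and $Z_as$ is smooth and null for every bounded $a$.
\end{Prop}

\begin{proof}
For $n=1$, the bound is proved in Appendix \ref{app}. For $c\le0$, the general case follows at once from \eqref{eq:multi}.

For $c>0$, integrate over $\gamma_n$ in \eqref{eq:multi}. By restriction, the result is an SLE partition function in a component of $\Sigma\setminus\cup_{i<n}\gamma_i$. This component is $\pi_1$-injective. So $\alpha_n$ determines at most one class in it, and its universal cover embeds in that of $\Sigma$. The integral is thus at most $H_{\alpha_n}^h$, and \eqref{eq:bound} follows by induction.

Next choose disjoint arcs that avoid the marked points and cut $\Sigma$ into disks. Surround them by disjoint conformal rectangles, each with two opposite sides on $\partial\Sigma$. Choose also half-disk neighborhoods of the marked points, disjoint from the rectangles. Let $|\beta|$ be the least number of crossings of $\beta$ with the arcs.

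Brownian motion started on one of the arcs is killed before leaving its rectangle with probability at least $1-\rho$, for some $\rho<1$. In the universal cover, $|\beta|$ lifted arcs separate the ends of $\beta$. The excursions that leave the first half-disk have bounded mass. By Koebe's theorem, the Poisson kernel at the other end is bounded outside the last half-disk. The Markov property gives
\begin{equation}\label{eq:decay}
H_\beta\le C\rho^{|\beta|},
\end{equation}
where $C$ and $\rho$ depend only on the half-disks and on the moduli of the rectangles.

A simple path in minimal position is cut into disjoint chords of finitely many polygons. Its class is determined by the number of chords joining each pair of sides, where marked points count as sides. So the number of simple classes with $|\beta|\le j$ grows polynomially in $j$. Since $h>0$, the bounds \eqref{eq:bound} and \eqref{eq:decay} give the convergence.

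Each $Z_\alpha s$ is null by \cite{Dub}. The sum $Z_as$ is then a weak solution of the null vector equations. It is smooth by hypoellipticity \cite[Lemma 5]{Dub}.
\end{proof}

\subsection{Pinching}\label{sec:pinch}

Let $\mathbb S=\{0<\Im\zeta<\pi\}$ and $R(r)=\mathbb S\cap\{|\Re\zeta|<r\}$.

\begin{Lem}\label{Lem:strip}
Suppose that a surface contains $R(r')$, with the horizontal sides on its boundary. If $r'-r$ exceeds a universal constant, the loops that meet $R(r)$ and leave $R(r')$ have mass $O(e^{r-r'})$, with a universal constant.
\end{Lem}

\begin{proof}
Start Brownian motion on the vertical sides of $R(r')$. Run it until it hits $\overline{R(r)}$, and then until it returns to these sides. This defines a kernel $A$ on a set of length $2\pi$. Its density is $O(e^{r-r'})$, as is the exit density from $\overline{R(r)}$. Decomposing loops into such round trips, the mass is at most $\sum_{j\ge1}j^{-1}\Tr A^j$ (see \cite[\S2]{DubFF}).
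\end{proof}

Fix a link pattern $\alpha$. Let $\Sigma'$ be a surface, possibly disconnected, with the topological type of $\Sigma$ cut along $\alpha$ and any complex structure. On the two sides of the $i$-th cut, choose boundary points with local coordinates $z_i^\pm$. We assume that these cover disjoint half-disks of radius $2$. Add spectators so that the double of each component is stable. Let $m$ be local coordinates on the Teichm\"uller space of $\Sigma'$ with all these points, and let the $z_i^\pm$ depend analytically on $m$.

For each $i$, take a copy of $\mathbb S$ with marked points $0$ and $y_i+{\rm i}\pi$. Glue it to $\Sigma'$ by plumbing:
$$z_i^+=\eps_i^+e^{\zeta},\qquad z_i^-=-\eps_i^-e^{-\zeta},\qquad \eps_i^\pm>0\text{ small}.$$
We obtain a family of points of $\mc T$ with parameters $(m,y,\eps)$, in which $\alpha_i$ is the class joining the marked points of the $i$-th strip within that strip. Partition functions are evaluated in the coordinates given by $\zeta$.

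\begin{Prop}\label{Prop:pinch}
For bounded $a$, the function $Z_a$ stays bounded as $\eps\to0$, locally uniformly in $(m,y)$, and
$$Z_a(m,y,\eps)\longrightarrow a_\alpha\prod_iH_{\mathbb S}(0,y_i+{\rm i}\pi)^h .$$
In particular $Z_a\neq0$ if $a\ne0$.
\end{Prop}

\begin{proof}
The surface contains disjoint rectangles $R_i(r')$, where $r'=\min_{i,\pm}|\log\eps_i^\pm|\to\infty$.

We first check that $\theta$ stays bounded. Fix a large $l$. A non-contractible loop may stay in the part of $\Sigma'$ where all $|z_i^\pm|>e^{-l}$; such loops have mass at most $\theta(\Sigma')$. Otherwise it meets the middle part of a strip, and it must leave that strip, which is simply-connected. These loops have bounded mass by Lemma \ref{Lem:strip}.

The constants in \eqref{eq:decay} are also uniform. Indeed, we can take the arcs in a fixed part of $\Sigma'$, including one across each end of each strip, and the half-disks in the strips.

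The excursions between marked points that leave the rectangles $R_i(r')$ have mass $O(e^{-r'})$. Therefore $H_{\alpha_i}\to H_{\mathbb S}(0,y_i+{\rm i}\pi)$, and $H_\beta\to0$ for each class $\beta\notin\alpha$. By \eqref{eq:bound}, \eqref{eq:decay} and dominated convergence, $Z_a$ is bounded and the patterns other than $\alpha$ contribute $o(1)$.

It remains to treat $Z_\alpha$. Fix $r$ large and consider paths $\gamma_i\subset R_i(r)$. By \eqref{eq:restr}, \eqref{eq:tube} and Lemma \ref{Lem:strip}, both $\mu_\alpha$ and $\bigotimes_i\mu_{\mathbb S}$ have density $1+O(e^{r-r'})$ there with respect to $\bigotimes_i\mu_{R_i(r')}$. Letting $r'\to\infty$ and then $r\to\infty$ gives the lower bound.

For $c\ge0$, the upper bound is \eqref{eq:bound}. For $c<0$, \eqref{eq:multi} and \eqref{eq:cover} give
$$Z_\alpha\le\prod_iH_{\alpha_i}^h\,\E\big[e^{c^-\theta(\gamma_i)/2}\big].$$
Here $\gamma_i$ is the projection of chordal SLE in the universal cover, and $\theta(\gamma_i)\le\theta$ is the mass of non-contractible loops meeting it. By \eqref{eq:restr}, since $c<0$, this SLE stays in the lift of $R_i(r)$ with probability at least $(H_{R_i(r)}/H_{\alpha_i})^h$. On this event $\theta(\gamma_i)=O(e^{r-r'})$. Letting $r'\to\infty$ and then $r\to\infty$, we see that the expectations tend to $1$.
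\end{proof}

\section{Highest-weight modules}

\subsection{Patterns that do not fill}

\begin{Lem}\label{Lem:nonfill}
Let $\kappa$ be special and $a$ be bounded. If $Z_as$ is minimal, then $a_\alpha=0$ for every pattern $\alpha$ that does not fill.
\end{Lem}

\begin{proof}
Use the family of Section \ref{sec:pinch}. Let one of its spectators $P$ lie on a component $\Sigma''$ of $\Sigma'$ that is not a disk. At $\eps=0$ the double is a stable pointed curve. The parameters $(m,y,\eps)$ are real coordinates on the base of its versal deformation, and the nodal curves lie over the divisors $\{\eps_i^\pm=0\}$. We use two classical facts.

First, Virasoro uniformization extends to this family. The $\ell_j^P$ are analytic up to $\eps=0$ and tangent to these divisors \cite{TUY,DGT}. At $\eps=0$ they deform only the component containing $P$. So they do not act there on $y$, nor on the coordinates at the marked points of the strips.

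Second, the vanishing cycles are doubles of arcs, so $H$ has no periods along them. Hence $H$ is analytic up to $\eps=0$ near $(P,P)$, and its value there is $H_{\Sigma''}$ (\cite[Ch.~III]{Fay}, \cite{Yam}).

By \eqref{eq:L}, the operator $Df=s^{-1}N^P(fs)$, acting on functions of weight $h$ at the marked points, is therefore a polynomial in
$$\partial_m,\qquad\partial_y,\qquad\eps_i^\pm\partial_{\eps_i^\pm},$$
with coefficients analytic up to $\eps=0$. Let $D_0$ be obtained by setting $\eps=0$ in the coefficients. On functions of $y$ alone, $D_0$ acts as multiplication by the function $s^{-1}N^Ps$ of the surface $\Sigma''$.

We have $DZ_a=0$. Replace $\eps$ by $t\eps$ and let $t\to0$. The operators $\eps_i^\pm\partial_{\eps_i^\pm}$ are unchanged, and the coefficients converge in $C^\infty_{\rm loc}$ to those of $D_0$. By Proposition \ref{Prop:pinch}, $Z_a(m,y,t\eps)$ converges as a distribution to $a_\alpha g(y)$, with $g>0$. Thus $a_\alpha D_0g=0$, that is, $a_\alpha N^Ps=0$ on $\Sigma''$. The complex structure of $\Sigma''$ was arbitrary, so Lemma \ref{Lem:s} gives $a_\alpha=0$.
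\end{proof}

\subsection{Patterns that fill}

\begin{Lem}\label{Lem:fill}
Let $\kappa$ be special, and assume that $\Sigma$ is not a disk. If $a$ has finite support and $Z_as$ is minimal, then $a_\alpha=0$ for every pattern $\alpha$ that fills.
\end{Lem}

\begin{proof}
Suppose that $\alpha$ fills and $a_\alpha\ne0$. A simple path that is homotopic into the boundary cuts off a disk. Since $\Sigma$ is not a disk, some class $\beta\in\alpha$ is not homotopic into the boundary. Let $X$ be its starting point and $\delta\in\pi_1(\Sigma,X)$ the class of the boundary circle through $X$. Let $t$ be the Dehn twist along a curve parallel to this circle.

We claim that the classes $t^j\beta$, $j\in\Z$, are distinct. If $\beta$ ends on another circle, they are the classes $\delta^j\beta$, and $\delta$ has infinite order. Otherwise write $\beta=g\iota$, with $g\in\pi_1(\Sigma,X)$ and $\iota$ a boundary arc. Then $t^j\beta=\delta^jg\delta^{-j}\iota$. The group $\pi_1(\Sigma,X)$ is free and $\delta$ is not a proper power. So a coincidence would force $g\in\langle\delta\rangle$, which is excluded.

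The twist $t$ acts on $\mc T$, preserves $s$, commutes with the Virasoro actions and permutes the partition functions as it permutes the patterns. All the sections $Z_{t^ja}s$ are thus minimal and null. The supports of the functions $t^ja$ are finite and their union is infinite, so these functions span an infinite-dimensional space. By Proposition \ref{Prop:pinch}, so do the $Z_{t^ja}s$. This contradicts Lemma \ref{Lem:fin}.
\end{proof}

\subsection{The representation}

We now combine these lemmas.

\begin{Thm}\label{Thm:Kac}
Let $\kappa\in(0,4]$, and let $\Sigma$ be a bordered Riemann surface other than the disk, with $2n\ge2$ marked boundary points. Let $a\ne0$ be a bounded function on link patterns. Assume that $a$ has finite support, or that $a_\alpha\ne0$ for some $\alpha$ that does not fill. Then $Z_as$ is smooth, and the representation it generates is isomorphic to $\K^{\otimes2n}$.

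Equivalently, its annihilator in $\mc U({\rm Vir})^{\otimes2n}$ is exactly the left ideal generated by the elements ${\bf c}-c$, $L_0-h$, $L_j$ $(j>0)$ and $\Delta_{2,1}$ at the $2n$ points. This applies in particular:
\begin{enumerate}
\item to $Z_\alpha$, for every link pattern $\alpha$;
\item to $\sum_\alpha Z_\alpha$, unless $\Sigma$ is an annulus with an odd number of marked points on each circle.
\end{enumerate}
\end{Thm}

\begin{proof}
By Propositions \ref{Prop:bound} and \ref{Prop:pinch}, $Z_as$ is a nonzero null section. If $\kappa$ is not special, $\K^{\otimes2n}$ is irreducible and we are done. If $\kappa$ is special, Lemmas \ref{Lem:nonfill} and \ref{Lem:fill} show that $Z_as$ is not minimal, and Lemma \ref{Lem:dich} applies.

For item 2, we need a pattern that does not fill. Let $\Sigma$ have genus $g$ and $l$ boundary circles. Join in pairs the circles that carry an odd number of points, using $j\le l/2$ disjoint paths. Pair the remaining points by paths parallel to the boundary. The complement has a component of Euler characteristic $2-2g-l+j$. This equals $1$ only if $g=0$ and $(l,j)$ is $(1,0)$ or $(2,1)$, which are the excluded cases.
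\end{proof}

The disk must be excluded. For $n=1$ and special $\kappa$, the section $\chi^{X_1}(Z_\alpha s)$ has the different weights $h'$ and $h$ at the two points of $(\H,0,\infty)$. Invariance under dilations forces it to vanish, and likewise at $X_2$. The representation is then $\Ir(h)^{\otimes2}$. So for one path, which is the setting of \cite[Theorem 6]{Dub}, the representation is determined on every surface.

\section{Differential equations}

\subsection{Weighted partition functions}

Let $F$ be a bounded continuous function on the Teichm\"uller space of $\Sigma$ cut along $\alpha$, with the marked points forgotten. Set
$$Z_\alpha^F=\int F(\Sigma\setminus\cup_i\gamma_i)\,d\mu_\alpha(\gamma).$$
The section $Z^F_\alpha s$ is again smooth and null. To see this, explore the path from a marked point under the probability measure $\mu_\alpha/Z_\alpha$. By \cite[\S\S5.4, 5.5]{Dub}, the slit surface performs a hypoelliptic diffusion, with generator proportional to $f\mapsto(Z_\alpha s)^{-1}\Delta_{2,1}(fZ_\alpha s)$. Removing an initial segment does not change the final cut surface. So, on small regular neighborhoods, the bounded function $Z^F_\alpha/Z_\alpha$ is the Poisson integral of its boundary values. Poisson integrals of continuous data are harmonic \cite{Bony}. Harmonicity is preserved under bounded pointwise limits, by hypoellipticity. A monotone class argument shows that $Z^F_\alpha/Z_\alpha$ is smooth and harmonic.

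We trivialize the bundles locally, and write $\Delta_i$ for the differential operator on $\mc T$ given by $\Delta_{2,1}$ at $X_i$.

\subsection{A converse to the null vector equations}

\begin{Thm}\label{Thm:conv}
Let $\kappa\in(0,4]$. Assume that $\Sigma$ has negative Euler characteristic, and that each boundary circle carries an even number of marked points. Let $D$ be a linear differential operator with smooth coefficients on an open set $U\subset\mc T$. Then $DZ_\alpha^F=0$ on $U$ for all $\alpha$ and $F$ if and only if
$$D=\sum_{i=1}^{2n}D_i\Delta_i$$
for some differential operators $D_i$ with smooth coefficients on $U$.
\end{Thm}

\begin{proof}
The condition is sufficient by the previous subsection. For the converse, a partition of unity allows us to work in a chart.

\emph{Symbols.} Let $\mc B$ be the Teichm\"uller space of $\Sigma$ without marked points. Use coordinates $(m,x)$, where $m$ are coordinates on $\mc B$ and $x_i$ is the position of $X_i$. A covector $\eta$ of $\mc B$ corresponds to a holomorphic quadratic differential $Q_\eta$ on $\hat\Sigma$, real on $\partial\Sigma$.

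Give $\partial_x$ order $1$ and $\partial_m$ order $2$, and write the principal symbols for this filtration as $\sigma(\zeta,\eta)$. By \eqref{eq:L} and Serre duality, $\Delta_i$ has order $2$ and symbol
$$\sigma_i(\zeta,\eta)=\zeta_i^2-\tau Q_\eta(x_i).$$
Subtracting left multiples of the $\Delta_i$'s, we may assume that $D$ has degree at most one in each $\partial_{x_i}$. We must show that $D=0$. Otherwise, its principal symbol $\sigma$ is nonzero at some point $(m_0,x_0)$.

The double has genus at least $2$, so its bicanonical map is everywhere defined and non-constant. Moving $x_0$ slightly, we may thus assume that the $2n$ linear forms $\eta\mapsto Q_\eta(x_{0,i})$ are nonzero and pairwise non-proportional. Their square roots then generate an extension of $\R(\eta)$ of degree $2^{2n}$. As $\sigma$ has degree at most one in each $\zeta_i$, its norm
$$\mc N(\eta)=\prod_{\pm}\sigma\Big(\pm\sqrt{\tau Q_\eta(x_{0,1})},\dots,\pm\sqrt{\tau Q_\eta(x_{0,2n})},\,\eta\Big)$$
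is a nonzero polynomial.

\emph{Choice of weights.} Consider the lengths of closed geodesics for the complete hyperbolic metric on the interior of $\Sigma$. These are smooth functions on $\mc B$, and their differentials span the cotangent space \cite{Abi}. So there is a finite linear combination $\varphi$ of them, with negative coefficients, such that $\eta_0=d\varphi(m_0)$ satisfies $\mc N(\eta_0)\ne0$. By the Nullstellensatz, at the point $(m_0,x_0)$,
\begin{equation}\label{eq:unit}
\text{the polynomials $\sigma(\cdot,\eta_0)$ and $\sigma_i(\cdot,\eta_0)$, $1\le i\le2n$, generate the unit ideal of $\R[\zeta]$.}
\end{equation}

By the parity assumption, there is a pattern $\alpha$ whose paths are all parallel to the boundary. Their complement then has a component $\Sigma_\gamma$ whose inclusion in $\Sigma$ is a homotopy equivalence. As $\varphi\le0$, the weight $e^{\lambda^2\varphi(\Sigma_\gamma)}$ is bounded. Set
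$$u_\lambda=\int e^{\lambda^2\varphi(\Sigma_\gamma)}\,d\mu_\alpha(\gamma).$$
By the Schwarz lemma, $\varphi(\Sigma_\gamma)\le\varphi(\Sigma)$. The two values are arbitrarily close when the paths lie in a thin enough collar of the boundary, and that event has positive mass by \eqref{eq:tube}. Hence
\begin{equation}\label{eq:LD}
u_\lambda\le Z_\alpha\, e^{\lambda^2\varphi(m)},\qquad \lambda^{-2}\log u_\lambda\longrightarrow\varphi(m)\ \text{ pointwise as }\lambda\to\infty .
\end{equation}

\emph{Integration by parts.} Let $\rho$ be a smooth cutoff, supported in the chart and equal to $1$ near $(m_0,x_0)$. Put
$$\xi=\lambda(x-x_0),\qquad \psi(m)=\varphi(m)+|m-m_0|^2,\qquad w_\lambda=e^{-\lambda^2\psi(m)-|\xi|^2}.$$
Let $\E_\lambda$ denote the probability measure with density proportional to $\rho\,u_\lambda w_\lambda$. By \eqref{eq:LD} and Fatou's lemma, the normalizing constant is $e^{o(\lambda^2)}$. Outside any neighborhood of $(m_0,x_0)$, $u_\lambda w_\lambda$ is exponentially small in $\lambda^2$. So the measure concentrates at $(m_0,x_0)$, and terms containing derivatives of $\rho$ are negligible.

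Let $A_i=2\xi_i-\partial_{\xi_i}$. These operators commute. For a polynomial $f(\xi)$,
$$-\lambda^{-1}\partial_{x_i}(fw_\lambda)=(A_if)\,w_\lambda,\qquad -\lambda^{-2}\partial_m(fw_\lambda)=d\psi\,f\,w_\lambda .$$
Let $D'$ be an operator of order $r$ and principal symbol $\sigma'$ such that $D'u_\lambda=0$. Integrating $\lambda^{-r}D'u_\lambda$ against $\rho fw_\lambda$ gives
\begin{equation}\label{eq:ipp}
\E_\lambda\big[\sigma'_{m,x}(A,d\psi)f\big]=O\big(\lambda^{-1}\E_\lambda[(1+|\xi|)^{\deg f+r-1}]\big)+o(1).
\end{equation}

Take $D'=\Delta_i$ and $f=\xi_i^{2j}$, and sum over $i$. The leading term of $A_i^2f$ is $4\xi_i^{2j+2}$, so
$$\E_\lambda|\xi|^{2j+2}\le C_j\,\E_\lambda(1+|\xi|)^{2j+1}.$$
By H\"older's inequality, all moments of $\xi$ are bounded. Along a subsequence, $\E_\lambda f$ converges for every polynomial $f$. The limit $\Lambda(f)$ is linear in $f$, and $\Lambda(1)=1$.

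By concentration and the moment bounds, we may freeze the coefficients in \eqref{eq:ipp} at $(m_0,x_0)$. Taking $D'=D$ and $D'=\Delta_i$, we find that $\Lambda$ vanishes on the images of $\sigma(A,\eta_0)$ and of all the $\sigma_i(A,\eta_0)$. By \eqref{eq:unit}, $\Lambda(1)=0$. This is a contradiction.
\end{proof}

The theorem can be read as a completeness property. Fix $r$. On a dense open subset of $\mc T$, the $r$-jets of linear combinations of the $Z_\alpha^F$ form a vector bundle. A linear form vanishing on one of its fibers extends locally to an operator annihilating all the $Z_\alpha^F$. By Theorem \ref{Thm:conv}, this operator annihilates every local null section. So at each point of that set, every local solution of the null vector equations agrees to order $r$ with a linear combination of SLE partition functions.

\appendix

\section{Comparison with the universal cover}\label{app}

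We prove \eqref{eq:bound} for a single simple class $\beta$. Let $\Gamma$ be the deck group of $\H\to\Sigma$, and place the ends of a lift of $\beta$ at $0$ and $\infty$. Under $\P$, let $\tilde\gamma$ be chordal SLE$_\kappa$ between them, parameterized by capacity, and let $\gamma$ be its projection. Let $E$ be the event that $\gamma$ is simple.

Call a loop in $\H$ \emph{late} if it meets $\tilde\gamma$, and if for some $t$ it misses $\tilde\gamma[0,t]$ but meets
$$B_t=\bigcup_{g\in\Gamma\setminus\{1\}}g\tilde\gamma[0,t].$$
Let $\nu^*$ be the mass of late loops, and $\theta(\gamma)$ the mass of non-contractible loops in $\Sigma$ meeting $\gamma$.

\paragraph{The density.}
We claim that
\begin{equation}\label{eq:cover}
d\mu_\beta=H_\beta^h\,\ind_E\;e^{\frac c2(\nu^*-\theta(\gamma))}\,d\P .
\end{equation}
Let $D$ be a simply-connected neighborhood of a simple path $\gamma$, and let $\tilde D\supset\tilde\gamma$ be its lift. By \eqref{eq:restr} and \eqref{eq:tube}, it is enough to show that
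$$\nu_\H(\tilde\gamma;\H\setminus\tilde D)-\nu_\Sigma(\gamma;\Sigma\setminus D)=\nu^*-\theta(\gamma).$$

Consider a loop meeting $\gamma$, and let $\gamma(t_0)$ be the first point of $\gamma$ on it. Almost every loop visits this point only once. Indeed, given the loop on one rational time interval, the first point of $\gamma$ on that piece is fixed, and points are polar for the loop on a disjoint interval.

So a contractible loop meeting $\gamma$ has exactly one lift through $\tilde\gamma(t_0)$. This lift is not late, and it leaves $\tilde D$ exactly when the loop leaves $D$. All other lifts meeting $\tilde\gamma$ are late, and all late loops leave $\tilde D$. Finally, all non-contractible loops leave $D$. Since $\nu_\H$ is the lift of the restriction of $\nu_\Sigma$ to contractible loops, the claim follows.

For $c\le0$, \eqref{eq:cover} gives \eqref{eq:bound} directly.

\paragraph{Positive central charge.}
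For $c>0$, it suffices to prove that $\E[\ind_Ee^{c\nu^*/2}]\le1$. Fix $\delta=2^{-l}$. Let $\Lambda_j$ be the set of loops meeting $\tilde\gamma$ which, for some $i\le j$, miss $\tilde\gamma[0,i\delta]$ and meet $B_{i\delta}$. Set
$$W_j=\ind_{\tilde\gamma\cap B_{j\delta}=\varnothing}\;e^{\frac c2\nu_\H(\Lambda_j)},\qquad W_0=1.$$

Condition on $\tilde\gamma[0,j\delta]$, and let $U$ be its complement in $\H$. If $\tilde\gamma[0,j\delta]$ meets $B_{j\delta}$, then $W_j=0$. Suppose that it does not, and let $i\in\{j-1,j\}$. The domain $U\setminus B_{i\delta}$ is simply-connected, and agrees with $U$ near the tip and near $\infty$.

Among the loops that meet $\tilde\gamma[0,j\delta]$, the sets $\Lambda_{j-1}$ and $\Lambda_j$ coincide and are determined by the conditioning. Let $M$ be their common mass. Among the loops in $U$, the set $\Lambda_i$ consists of those meeting both $B_{i\delta}$ and the rest of the path. The Markov property and \eqref{eq:restr} give
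$$\E\big[W_i\mid\tilde\gamma[0,j\delta]\big]=e^{cM/2}\Big(\frac{H_{U\setminus B_{i\delta}}}{H_U}\Big)^h,$$
with kernels taken between the tip and $\infty$. As $h>0$, the right-hand side is no larger for $i=j$ than for $i=j-1$. Hence $\E W_j\le\E W_{j-1}\le\dots\le1$.

On $E$, all the indicators equal $1$. As $j\to\infty$ and then $l\to\infty$, the sets $\Lambda_j$ increase to the set of late loops. Monotone convergence completes the proof.

\end{document}
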